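\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Maximally Recoverable Codes with Four Local Groups\\ and Four Heavy Parities over Fields of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local reconstruction code of length $n=gr$ has $g$ groups of $r$ symbols, $a$ parity checks inside each group, and $h$ heavy checks on the whole word. It is \emph{maximally recoverable} (MR) if it corrects $a$ erasures in every group together with any $h$ further erasures. We study the smallest field over which an MR code exists when the number of groups is fixed. For $g\ge h$ and $a\ge h-2$, the lower bound of Gopi, Guruswami and Yekhanin has order $n^{h-1}$, while the best published constructions need order $n^h$. We close this gap for $g=h=4$. An explicit code is given over a field of size $O(n^3)$, for every $a$ and also in characteristic two, and this order is optimal whenever $2\le a\le(1-\varepsilon)r$. For two groups and every $h\ge4$, we lower the exponent $h$ to $h-1$ for odd $h$ and to $h-2$ for even $h$. The method extends a subgroup argument that Barbero and Ytrehus used for MDS convolutional codes.
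\end{abstract}

\section{Introduction}

A distributed storage system should repair a failed disk by reading few other disks, and it should also survive the rare event that many disks fail together. Local reconstruction codes \cite{Azure} serve both purposes. The symbols are divided into groups with their own parity checks, and a few heavy checks connect the groups. The best codes of this form correct every erasure pattern that the form permits. They are called maximally recoverable (MR) \cite{GHJY} or partial MDS \cite{BHH}. Since the cost of encoding and decoding grows with the field, a central problem is to find the smallest field over which they exist.

The problem has been approached from two sides. Gopi, Guruswami and Yekhanin \cite{GGY} proved that a code with $g\ge h$ groups of size $r$, $a$ local checks per group and $h$ heavy checks needs a field of size $\Omega_{a,h}(nr^{\min\{a,h-2\}})$. Gopi and Guruswami \cite{GG} and Cai, Miao, Schwartz and Tang \cite{CMST} constructed codes over fields of size $O(\max\{g,r\})^h$. For $a\ge h-2$ the two sides meet when $r=\Theta(\sqrt n)$. The recent survey \cite{BG} lists this case and $h=2$ as the only ones in which the optimal field size is known. When $g$ is fixed, which is the regime closest to practice, the two sides differ by a factor of order $n$.

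\subsection{Contributions}

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:four}. It shows that for four groups and four heavy checks the optimal field size is $\Theta(n^3)$, for every $a$ with $2\le a\le(1-\varepsilon)r$. The best earlier upper bound was $O(n^4)$. As far as we know, this is the first determination of the optimal order for a fixed number of groups and $h\ge4$.

In Section~\ref{sec:two} we give a simpler construction for two groups. It improves the exponent of \cite{GG,CMST} for every $h\ge4$, but we do not know whether it is optimal. Section~\ref{sec:bounds} contains the matching lower bound for Theorem~\ref{thm:main} and a comparison with earlier codes. The cases with $g\ge5$ and $h\ge4$ are not settled here.

The starting point is the distance-4 convolutional code of Barbero and Ytrehus \cite{BY}. Section~\ref{sec:method} explains what we take from that paper and from others.

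\section{Background}

\subsection{Notation}

Let $g\ge2$, $h\ge3$, $a\ge1$ and $r\ge a+h$ be integers, let $n=gr$, and let $\F=GF(q)$. Groups are numbered $0,\ldots,g-1$ and heavy checks $0,\ldots,h-1$. We consider codes with a parity check matrix
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
A_0&&\\
&\ddots&\\
&&A_{g-1}\\
B_0&\cdots&B_{g-1}
\end{pmatrix},\qquad A_i\in\F^{a\times r},\quad B_i\in\F^{h\times r},
\end{equation}
where any $a$ columns of each $A_i$ are linearly independent.

A \emph{pattern} consists of a set $S_i$ of $a+e_i$ positions in each group $i$, where $e_i\ge0$ and $\sum_ie_i=h$. The vector $e=(e_0,\ldots,e_{g-1})$ is its \emph{shape}. A pattern selects a square submatrix of $H$, and it is \emph{correctable} if this submatrix is nonsingular.

\begin{definition}
The code is \emph{MR} if every pattern is correctable. We write $Q(g,r,h,a)$ for the least prime power $q$ such that an MR code with these parameters exists over $GF(q)$.
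\end{definition}

\subsection{MR codes constructed from extension fields}

The best general constructions choose the local checks over a field $K$ with about $r$ elements and the heavy checks over an extension $\F$ of degree $m$. For fixed $g$ the field size is then $O(r)^m$, so the aim is to make $m$ small. The codes of \cite{GG,CMST} build on the use of linearized Reed--Solomon codes in \cite{MPK} and have $m=h$. Dhar and Gopi \cite{DG}, generalizing Hu and Yekhanin \cite{HY}, obtain a smaller exponent when $g$ and $a$ are both small compared with $h$. Table~\ref{tab:old} collects these results. Further constructions are available for $a=1$ \cite{GHJY,HY,MP}, and we claim no improvement in that case.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Result & Exponent of $n$ & Reference\\
\hline
Lower bound, $g\ge h$ & $1+\min\{a,h-2\}$ & \cite{GGY}\\
Construction & $h$ & \cite{GG,CMST}\\
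Construction & $h+(g-1)a-\lceil h/g\rceil$ & \cite{DG}\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{Known bounds on $Q(g,r,h,a)$ for fixed $g,h,a$ and growing $r$.}
\label{tab:old}
\end{table}

All our codes have the following form. Choose distinct elements $\xi_0,\ldots,\xi_{h-1},x_1,\ldots,x_r$ of $K$. We call the $\xi_k$ \emph{poles} and the $x_j$ \emph{points}, and we identify the positions of each group with the points. Choose also matrices $M_0,\ldots,M_{g-1}\in\F^{h\times h}$, and put
\begin{equation}\label{eq:cauchy}
A_i=\bigl(x_j^{\,l}\bigr)_{0\le l<a,\ 1\le j\le r},\qquad
B_i=M_i\cdot\Bigl(\frac1{\xi_k-x_j}\Bigr)_{0\le k<h,\ 1\le j\le r}.
\end{equation}
For a pattern $(S_i)$ of shape $e$, define
\begin{equation}\label{eq:y}
y_{i,k}=\prod_{x\in S_i}\frac{\xi_0-x}{\xi_k-x}\in K^*,\qquad
V_i=\bigl(y_{i,k}\,\xi_k^{\,l}\bigr)_{0\le k<h,\ 0\le l<e_i}\in K^{h\times e_i}.
\end{equation}
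The next lemma eliminates the local checks. Reductions of this kind are standard (compare \cite{GGY}), and a proof is given in Appendix~A.

\begin{lemma}\label{lem:reduce}
For the code (\ref{eq:cauchy}), a pattern is correctable if and only if the $h\times h$ matrix
\[T=(M_0V_0\mid M_1V_1\mid\cdots\mid M_{g-1}V_{g-1})\]
is nonsingular.
\end{lemma}

\subsection{The subgroup method}\label{sec:method}

Barbero and Ytrehus \cite{BY} need all proper minors of a block triangular matrix to be nonzero. They draw their coefficients from an additive subgroup of index two and fix one constant outside it. They then go through the finitely many types of minors. Each minor splits into factors that are either obviously nonzero or the sum of a subgroup element and the constant. The price is a factor two in the field size, and their code meets a counting bound.

We use the multiplicative form of this argument. From now on $|K|\equiv1\pmod3$, $G$ is the group of nonzero cubes in $K$, and $\nu\in K^*\setminus G$ is fixed. The group $G$ has index three and contains $-1$. Therefore
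\begin{equation}\label{eq:coset}
\theta\nu^u+\theta'\nu^{u'}\ne0\qquad\text{whenever }\theta,\theta'\in G\text{ and }u\not\equiv u'\pmod3.
\end{equation}

Our determinants have too many terms for (\ref{eq:coset}) to apply directly. In the main construction we therefore apply it to a single coordinate of $\det T$ over $K$. The matrices $M_i$ are chosen so that, for all shapes but one up to rotation, some coordinate has only one or two terms.

Several ingredients have appeared before. Multiplicative cosets and Cauchy rows are used in \cite{GGY} for $h\le3$. Scaling by powers of a generator of $\F$ in order to isolate one coefficient of a determinant is used, for example, in \cite{BPWX}. Our treatment of the shape $(1,1,1,1)$, where the lowest and highest coefficients merge and are kept from cancelling by a coset condition, resembles the norm condition for twisted Gabidulin codes \cite{Sheekey}. The division of the heavy checks into two kinds in Section~\ref{sec:two} is in the spirit of \cite{HY,DG}.

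\section{New codes}

\subsection{Codes with two local groups}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $h\ge4$ and $b=\lfloor(h-1)/2\rfloor$. If $|K|\ge3r+4$, then for every $a$ there is an explicit MR code with $g=2$ over the extension of $K$ of degree $2b$. In particular,
\[Q(2,r,h,a)\le(12r+16)^{2b},\]
and the field can be taken to have characteristic two.
\end{proposition}

\begin{proof}
Fix $\xi_0\ne\xi_1$. The map $x\mapsto(\xi_0-x)/(\xi_1-x)$ is a bijection from $K\setminus\{\xi_0,\xi_1\}$ to $K\setminus\{0,1\}$. Hence $(|K|-1)/3-1\ge r$ elements are mapped into $G$, and we choose the points among them. The other poles are chosen among the remaining elements, of which there are at least $2r+2>h$. For every pattern we then have $y_{i,0}=1$ and $y_{i,1}\in G$.

Call the first $h-b$ coordinates of $K^h$ \emph{low} and the last $b$ coordinates \emph{high}. Let $\{\beta_{i,l}: i\in\{0,1\},\ 1\le l\le b\}$ be a basis of $\F$ over $K$. Put
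\[M_i=\begin{pmatrix}D_i&0\\0&\bigl(\beta_{i,l}^{|K|^j}\bigr)_{0\le j<b,\ 1\le l\le b}\end{pmatrix},\qquad
D_0=I_{h-b},\quad D_1=\mathrm{diag}(\nu,1,\ldots,1).\]

Fix a pattern, and let $U_i\subseteq K^h$ be the $K$-span of the columns of $V_i$. Its vectors are $(y_{i,k}N(\xi_k))_k$ with $N\in K[z]$ and $\deg N<e_i$. So $\dim U_i=e_i$, and a nonzero vector of $U_i$ has fewer than $e_i$ zero coordinates. Define two $K$-linear maps on $U_0\oplus U_1$:
\[\Sigma(u_0,u_1)=D_0u_0^{\rm low}+D_1u_1^{\rm low}\in K^{h-b},\qquad
\Phi(u_0,u_1)=\sum_{i,l}\beta_{i,l}\,(u_i^{\rm high})_l\in\F.\]
The vector $M_0u_0+M_1u_1$ consists of $\Sigma(u_0,u_1)$ followed by the powers $\Phi(u_0,u_1)^{|K|^j}$, $0\le j<b$. We claim that

(i) $\Sigma$ is onto, and

(ii) $\Phi$ is injective on $\ker\Sigma$.

\noindent Suppose that both hold. Then $\dim\ker\Sigma=b$. Extend a basis of $\ker\Sigma$ to a basis of $U_0\oplus U_1$. The corresponding column operations make $T$ block triangular. One block is nonsingular by (i). The other is the Moore matrix of $b$ elements that are independent over $K$ by (ii), so it is nonsingular by \cite[Lemma~3.51]{LN}. Lemma~\ref{lem:reduce} then shows that the pattern is correctable.

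To prove the claim, note that $\Phi(u_0,u_1)=0$ if and only if $u_0^{\rm high}=u_1^{\rm high}=0$.

\emph{Case 1: $e_i\le b$ for some $i$.} Then $e_{1-i}\ge h-b$, so $U_{1-i}$ projects onto the low coordinates. This gives (i). If $\Phi(u_0,u_1)=0$, then $u_i$ has $b\ge e_i$ zeros, so $u_i=0$. If also $\Sigma(u_0,u_1)=0$, then $u_{1-i}^{\rm low}=0$, so $u_{1-i}=0$. This gives (ii).

\emph{Case 2: $e_0,e_1>b$.} Then $h=2b+2$ and $e_0=e_1=b+1$. By (\ref{eq:coset}),
\begin{equation}\label{eq:twoterm}
y_{1,1}-\nu y_{0,1}\ne0.
\end{equation}
There are $b+2$ low coordinates. Let $\Delta_k=\prod_{l\ne k}(\xi_k-\xi_l)$, where $k$ and $l$ range over them. By Lagrange interpolation, $\Sigma(U_i)$ is the hyperplane with normal vector $\bigl(1/((D_i)_{kk}\,y_{i,k}\Delta_k)\bigr)_k$. Comparing the coordinates $k=0,1$ and using (\ref{eq:twoterm}), we see that the two normals are not proportional. This gives (i).

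If $\Phi(u_0,u_1)=0$, then $u_i=\lambda_i(y_{i,k}Z(\xi_k))_k$, where $\lambda_i\in K$ and $Z$ is the monic polynomial of degree $b$ that vanishes at the high poles. The coordinates $0$ and $1$ of $\Sigma(u_0,u_1)=0$ now read
\[\lambda_0+\nu\lambda_1=0,\qquad y_{0,1}\lambda_0+y_{1,1}\lambda_1=0.\]
By (\ref{eq:twoterm}), $\lambda_0=\lambda_1=0$. This gives (ii).

Finally, take $|K|$ to be the least power of $4$ that is at least $3r+4$.
\end{proof}

\subsection{Codes with four local groups and four heavy parities}\label{sec:four}

For the main construction we need all the numbers $y_{i,k}$ to lie in $G$.

\begin{definition}
The poles and points are \emph{admissible} if $\xi_k-\xi_l\in G$ for all $k\ne l$, and $(\xi_0-x_j)/(\xi_k-x_j)\in G$ for all $k$ and $j$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible poles and points exist whenever
\begin{equation}\label{eq:size}
3^{1-h}|K|-(h-1)\sqrt{|K|}-h\ \ge\ r.
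\end{equation}
For fixed $h$ they can be found in time polynomial in $|K|$.
\end{lemma}

\begin{proof}
Let $\chi$ be a multiplicative character of $K$ of order three. We use Weil's bound \cite[Theorem~5.41]{LN}: if a monic polynomial $F\in K[z]$ is not a cube and has $d$ distinct roots in its splitting field, then $|\sum_{x\in K}\chi(F(x))|\le(d-1)\sqrt{|K|}$.

Let $\Xi\subset K$ with $|\Xi|\le h$. Let $F_1,\ldots,F_u$, $u\le h-1$, be monic polynomials with all their roots in $\Xi$, such that each has a simple root that is not a root of the others. The number of $x\in K\setminus\Xi$ with $F_1(x),\ldots,F_u(x)\in G$ equals
\[3^{-u}\sum_{j\in\{0,1,2\}^u}\ \sum_{x\in K\setminus\Xi}\chi\bigl(F_1(x)^{j_1}\cdots F_u(x)^{j_u}\bigr).\]
The inner sum is at least $|K|-h$ for $j=0$. For $j\ne0$ the product has a root of multiplicity one or two, so the inner sum has absolute value at most $(h-1)\sqrt{|K|}+h$. The number of such $x$ is therefore at least the left side of (\ref{eq:size}).

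Start with $\xi_0=0$. Given $\Xi=\{\xi_0,\ldots,\xi_{u-1}\}$ with $u<h$, apply the count to $F_j=z-\xi_{j-1}$ to find $\xi_u$. When all poles have been chosen, apply it to $F_j=(z-\xi_j)(z-\xi_0)^2$, $1\le j<h$, to find the points. Each step requires one scan of $K$.
\end{proof}

The polynomial $z^3-\nu$ has no root in $K$ and is thus irreducible. In the rest of this section
\[\F=K(\zeta),\qquad \zeta^3=\nu,\qquad M_i=\mathrm{diag}\bigl(\zeta^{E_{i,0}},\ldots,\zeta^{E_{i,h-1}}\bigr),\]
where $E$ is a $g\times h$ matrix of nonnegative integers.

An \emph{assignment} of shape $e$ is a map $\pi:\{0,\ldots,h-1\}\to\{0,\ldots,g-1\}$ that takes each value $i$ exactly $e_i$ times. Its \emph{weight} is $w(\pi)=\sum_kE_{\pi(k),k}$. The following lemma reduces correctability to a property of these weights, which does not depend on $r$, $a$ or $K$.

\begin{lemma}\label{lem:criterion}
Let the poles and points be admissible, and list the weights of all assignments of shape $e$, with multiplicities. Suppose that some residue class modulo $3$ contains either

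(i) exactly one entry of the list, or

(ii) exactly two entries, and these are not congruent modulo $9$.

\noindent Then every pattern of shape $e$ is correctable.
\end{lemma}

\begin{proof}
Expand $\det T$ along the column blocks $M_iV_i$ by Laplace's rule. The terms correspond to the assignments, with block $i$ using the rows $\pi^{-1}(i)$. Each minor that occurs is a Vandermonde determinant with scaled rows. Hence
\[\det T=\sum_\pi\theta_\pi\,\zeta^{w(\pi)},\qquad
\theta_\pi=\pm\prod_ky_{\pi(k),k}\prod_{\substack{k<l\\ \pi(k)=\pi(l)}}(\xi_l-\xi_k).\]
By admissibility and (\ref{eq:y}), every $\theta_\pi$ lies in $G$. In the basis $1,\zeta,\zeta^2$ of $\F$ over $K$, the coefficient of $\zeta^s$ in $\det T$ is
\[\sum_{w(\pi)\equiv s\ (\mathrm{mod}\ 3)}\theta_\pi\,\nu^{(w(\pi)-s)/3}.\]
For the class in the hypothesis, this is a single nonzero term in case (i), and it is nonzero by (\ref{eq:coset}) in case (ii). Now apply Lemma~\ref{lem:reduce}.
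\end{proof}

\begin{example}\label{ex:five}
Let $g=2$ and $h=5$, and let $E$ have the rows $(0,0,0,0,0)$ and $(1,4,0,0,0)$. For $e_1\in\{0,5\}$ there is only one assignment. For $e_1\in\{1,4\}$ the weights congruent to $1$ modulo $3$ are $1$ and $4$, once each. For $e_1=2$ exactly one assignment has weight congruent to $2$, and for $e_1=3$ exactly one has weight congruent to $0$. The code is therefore MR, and $Q(2,r,5,a)=O(r^3)$. This is better than Proposition~\ref{prop:two} for $h=5$.
\end{example}

\begin{theorem}\label{thm:main}
For $2\le a\le r-4$,
\[\frac{(r-a)^3}{18}\ <\ Q(4,r,4,a)\ \le\ \bigl((27+o(1))\,r\bigr)^3,\]
where $o(1)$ tends to zero as $r\to\infty$, uniformly in $a$. The upper bound is attained by an explicit code, and it holds in characteristic two with $108$ in place of $27$. In particular, $Q(4,r,4,a)=\Theta_\varepsilon(n^3)$ whenever $2\le a\le(1-\varepsilon)r$.
\end{theorem}

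\begin{proof}
(\emph{Upper bound.}) Choose $K$ satisfying (\ref{eq:size}) for $h=4$. By the prime number theorem for arithmetic progressions we may take $|K|$ to be a prime congruent to $1$ modulo $3$ of size $(27+o(1))r$. We may instead take a power of $4$ of size at most $(108+o(1))r$. Choose admissible poles and points by Lemma~\ref{lem:admissible}, and let $E$ be the circulant matrix
\begin{equation}\label{eq:E}
E=\begin{pmatrix}
0&4&2&3\\
3&0&4&2\\
2&3&0&4\\
4&2&3&0
\end{pmatrix}.
\end{equation}
The code is defined over a field with $|K|^3$ elements. We show that every pattern is correctable.

Adding $1$ modulo $4$ to both $i$ and $k$ leaves $E$ unchanged. It also preserves the only other facts that we use, namely $y_{i,k}\in G$ and $\xi_k-\xi_l\in G$. So it suffices to treat one shape from each class under cyclic rotation. After a rotation $e_0$ is a largest entry, and $(2,0,0,2)$ is a rotation of $(2,2,0,0)$. This leaves the eight shapes in Table~\ref{tab:weights}, together with $(1,1,1,1)$ and $(2,2,0,0)$.

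\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Shape & Weights of all assignments & Class mod $3$ & Case\\
\hline
$(4,0,0,0)$ & $\mathbf{9}$ & 0 & (i)\\
$(3,1,0,0)$ & $\mathbf{12},5,11,8$ & 0 & (i)\\
$(3,0,1,0)$ & $\mathbf{11},\mathbf{8},7,10$ & 2 & (ii)\\
$(3,0,0,1)$ & $13,7,10,\mathbf{6}$ & 0 & (i)\\
$(2,0,2,0)$ & $\mathbf{10},9,12,6,9,8$ & 1 & (i)\\
$(2,1,1,0)$ & $\mathbf{11},10,13;\ \ 7,3,6;\ \ 13,10,12;\ \ 10,7,6$ & 2 & (i)\\
$(2,1,0,1)$ & $\mathbf{10},\mathbf{13},9;\ \ 9,6,2;\ \ 15,9,8;\ \ 12,6,9$ & 1 & (ii)\\
$(2,0,1,1)$ & $9,12,8;\ \ 12,9,5;\ \ 11,5,\mathbf{4};\ \ 14,8,11$ & 1 & (i)\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{Weights for the matrix (\ref{eq:E}). Assignments are ordered lexicographically by the positions of their nonzero values, the position of the smaller value first. Bold entries form the class used in Lemma~\ref{lem:criterion}.}
\label{tab:weights}
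\end{table}

\emph{(a) The shapes in Table~\ref{tab:weights}.} The constant assignment $\pi=0$ has weight $9$. Moving the index $k$ from group $0$ to group $1$, $2$ or $3$ adds entry $k$ of
\[(3,-4,2,-1),\qquad(2,-1,-2,1),\qquad(4,-2,1,-3),\]
respectively. This produces the lists in the table, and Lemma~\ref{lem:criterion} applies to each of them.

\emph{(b) The shape $(1,1,1,1)$.} Here the assignments are permutations. Let $\langle j\rangle\in\{0,1,2,3\}$ denote the residue of $j$ modulo $4$. From (\ref{eq:E}) we have $E_{i,k}\equiv\langle k-i\rangle\pmod3$, so
\[w(\pi)\equiv\sum_k\langle k-\pi(k)\rangle\pmod 3.\]
The sum on the right is a multiple of $4$ between $0$ and $12$. It is divisible by $3$ only if it equals $0$ or $12$, that is, only for $\pi(k)=k$ and for $\pi(k)=\langle k+1\rangle$. These two permutations have weights $0$ and $12$, which are not congruent modulo $9$. Case (ii) of Lemma~\ref{lem:criterion} applies.

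\emph{(c) The shape $(2,2,0,0)$.} Divide row $k$ of $T$ by $\zeta^{E_{0,k}}y_{0,k}$ and multiply the last two columns by $\zeta$. Row $k$ becomes
\[(1,\ \xi_k,\ z_k,\ z_k\xi_k),\qquad z_k=\zeta^{E_{1,k}-E_{0,k}+1}\,y_{1,k}/y_{0,k}.\]
The exponents of $\zeta$ are $4,-3,3,0$. Thus $z_0\notin K$, while $z_1\in\nu^{-1}G$, $z_2\in\nu G$ and $z_3\in G$ are distinct elements of $K$.

The determinant has the form $c_0+c_1z_0$, where $c_0,c_1\in K$ do not depend on $z_0$. If it were zero, then $c_0=c_1=0$, and it would remain zero after $z_0$ is replaced by $z_1$. Make this replacement, and subtract $z_1$ times the first two columns from the last two. The result is block triangular, with determinant
\[(\xi_1-\xi_0)(z_2-z_1)(z_3-z_1)(\xi_3-\xi_2)\ne0.\]
So $T$ is nonsingular, and the pattern is correctable by Lemma~\ref{lem:reduce}.

(\emph{Lower bound.}) Theorem~\ref{thm:lower} in Section~\ref{sec:bounds} gives $Q(4,r,4,a)\ge\frac13\binom{r-a+2}{3}>(r-a)^3/18$.
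\end{proof}

\begin{remark}
The construction does not use the assumption $a\ge2$, and the same field, poles and points serve for every $a$. Deleting one group gives $Q(3,r,4,a)=O(r^3)$.
\end{remark}

\section{Lower bounds and code assessment}\label{sec:bounds}

\subsection{A counting bound}

The following bound and its proof are due to Gopi, Guruswami and Yekhanin \cite{GGY}. We include the argument in order to make the dependence on $a$ explicit.

\begin{theorem}\label{thm:lower}
If $g\ge h\ge3$ and $h-2\le a\le r-h$, then
\[Q(g,r,h,a)\ge\Bigl(\frac g{h-1}-1\Bigr)\binom{r-a+h-2}{h-1}.\]
\end{theorem}

\begin{proof}
Let (\ref{eq:H}) define an MR code over $GF(q)$. In group $i$, fix $a-h+2$ positions and consider the sets $S$ of size $a+1$ that contain them. There are $t=\binom{r-a+h-2}{h-1}$ such sets. For each of them let $u_S$ be a vector in the kernel of $A_i$ with support $S$.

The union of two such sets has at most $a+h$ elements, so it is contained in a pattern. The vectors $B_iu_S$ are therefore nonzero and pairwise not proportional. They define a set $X_i$ of $t$ points in $PG(h-1,q)$. Patterns with $h$ entries $e_i=1$ show that points from $h$ different sets $X_i$ are independent. Hence the sets $X_i$ are disjoint, and no hyperplane meets more than $h-1$ of them.

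Let $N_j=(q^{h-j}-1)/(q-1)$ for $j=0,1,2$. There are $N_0=qN_1+1$ hyperplanes. Each point lies on $N_1$ of them, and each pair of points lies on $N_2\le N_1/q$. By the Cauchy--Schwarz inequality, the number of hyperplanes that meet $X_i$ is at least
\[\frac{(tN_1)^2}{tN_1+t(t-1)N_2}\ge\frac{tqN_1}{q+t-1}.\]
Summing over $i$ gives
\[gt\le(h-1)(q+t-1)\Bigl(1+\frac1{qN_1}\Bigr).\]
Since $2t\le N_0$ and $N_1\ge2$, we have $q+t-1\le qN_1$. Hence $gt\le(h-1)(q+t)$, which is the claim.
\end{proof}

\subsection{Comparison with earlier codes}

Table~\ref{tab:new} compares the new exponents with those of Table~\ref{tab:old}. In its last row, the code of \cite{DG} remains better when $a$ is small compared with $h$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
$g$ & $h$ & Earlier exponent & New exponent & Remark\\
\hline
4 & 4 & 4 & 3 & Theorem~\ref{thm:main}, optimal\\
3 & 4 & 4 & 3 & by deleting a group\\
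2 & 4 & 4 & 2 & Proposition~\ref{prop:two}\\
2 & 5 & $\min\{5,a+2\}$ & 3 & Example~\ref{ex:five}\\
2 & $\ge6$ & $\min\{h,a+\lfloor h/2\rfloor\}$ & $2\lfloor(h-1)/2\rfloor$ & Proposition~\ref{prop:two}\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{Exponent of $n$ in the field size, for fixed $a\ge2$.}
\label{tab:new}
\end{table}

The constant in Theorem~\ref{thm:main} is large. The bound $(27r)^3$ falls below $r^4$ only when $r$ exceeds $27^3$, so the theorem is of asymptotic interest. Proposition~\ref{prop:two} already helps for short codes. For $h=4$ and $r=20$ it gives an MR code over $GF(2^{12})$, while an extension of degree four of the smallest binary field with $20$ elements or more is $GF(2^{20})$.

\section{Conclusion and open problems}

We have shown that MR codes with four local groups and four heavy parities exist over fields of cubic size, so that the lower bound of \cite{GGY} gives the correct order in this case. A condition on cosets, which costs a constant factor, takes the place of one degree of field extension. For two groups we have lowered the exponent of \cite{GG,CMST} for every $h\ge4$.

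It remains open whether the exponent $h-1$ can be reached for $g\ge5$ and $4\le h\le g$. Our construction does not extend directly. For $h=5$, the analogue of case (c) in the proof of Theorem~\ref{thm:main} has rows $(1,\xi_k,\xi_k^2,z_k,z_k\xi_k)$. This determinant vanishes whenever four of the $z_k$ are an affine function of $\xi_k$, and that is not a two-term relation of the kind excluded by (\ref{eq:coset}). We have no proof that the exponent $h$ is necessary in any of these cases.

It would also be useful to reduce the constant in Theorem~\ref{thm:main}, and to find the true exponent for two groups.

\section*{Appendix A: Proof of Lemma~\ref{lem:reduce}}

\begin{proof}
A pattern is correctable if and only if the equations $A_iu_i=0$ for all $i$ and $\sum_iB_iu_i=0$ have no nonzero solution with each $u_i$ supported on $S_i$.

Let $P_i(z)=\prod_{x\in S_i}(z-x)$. By partial fractions, the identity
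\[\sum_{x\in S_i}\frac{u_{i,x}}{z-x}=\frac{P_i(\xi_0)\,N_i(z)}{P_i(z)}\]
defines a linear bijection between the vectors $u_i$ supported on $S_i$ and the polynomials $N_i\in\F[z]$ of degree less than $a+e_i$. As a series in $1/z$, the left side equals
\[\sum_{l\ge0}\Bigl(\sum_{x\in S_i}u_{i,x}\,x^l\Bigr)z^{-l-1}.\]
Thus $A_iu_i=0$ if and only if the series has no terms $z^{-1},\ldots,z^{-a}$. Since $\deg P_i=a+e_i$, this holds if and only if $\deg N_i<e_i$.

For such $u_i$, let $c_i\in\F^{e_i}$ be the coefficient vector of $N_i$. Evaluating the identity at the poles gives
\[B_iu_i=M_i\bigl(y_{i,k}N_i(\xi_k)\bigr)_k=M_iV_ic_i.\]
The solutions $(u_i)$ are therefore in linear bijection with the vectors in the kernel of $T$.
\end{proof}

\end{document}
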